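# Spin tunnel splittings to all orders by the discrete WKB method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunnel splittings of a biaxial spin in a magnetic field are found to all orders in $1/S$. The whole series follows, by one elementary integral, from the perturbative energy levels of a single well. The formula is proved for every transverse field that leaves two wells, and at every longitudinal resonance. Its relative error is uniformly small, even at the fields where tunneling is quenched.

## I. INTRODUCTION

Molecular magnets, asymmetric rotors and the Lipkin-Meshkov-Glick model all lead to a single large spin with the Hamiltonian

$$\mathcal H=-k_1S_z^2+k_2S_x^2-\mathbf h\cdot\mathbf S,\qquad k_1>0,\quad k_2\ge0. \tag{1.1}$$

When the classical energy has two minima, resonant levels in the two wells are split by tunneling. One expects a splitting $\Delta=e^{-(B_0+B_1+B_2+\cdots)}$, with $B_0=O(S)$, $B_1=O(\ln S)$, $B_2=O(1/S)$, and so on.

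The terms through order $S^0$ were found with instantons by Enz and Schilling [1] and by Belinicher *et al.* [2]. Garg [3] obtained them by the discrete WKB method, both for $\mathbf h=0$ and for $k_2=0$. A hard-axis field makes the splitting oscillate [4]. This case has been treated to the same order [5], and the zeros are known exactly [6]. These semiclassical calculations do not bound their errors, which are several percent for $S=10$.

Less is known about the later terms. In zero field the problem reduces to Lamé's equation, for which Müller [7] derived a few of them formally. Klein and Rosenberger [8] proved that complete expansions exist for a class of difference operators, without evaluating them in closed form. One can also expand in the transverse terms at fixed $S$ [9], and Ren and Wu [10] have recently carried this further for $k_2=0$.

Here we find all the $B_n$ and prove the error estimate. Set $k_1=1$ and write

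$$\lambda=k_2,\quad \mu=1+\lambda,\quad J=S+\tfrac12,\quad \mathbf h=(2J\sqrt\mu\,\xi,\ 2J\eta,\ \sqrt\mu\,\ell). \tag{1.2}$$

There are two wells when $c^2\equiv1-\eta^2-\xi^2/\mu>0$, and their frequency is $\omega=2J\sqrt\mu\,c$. Level $k$ of the left well ($S_z<0$) is resonant with level $k'$ of the right well when $\ell=k'-k$. By symmetry we may take $\ell\ge0$. Let $\Delta_{kk'}$ be the gap, at this field, between eigenvalues number $k+k'$ and $k+k'+1$, the ground state being number 0. Put

$$\nu=k+\tfrac12(\ell+1),\qquad p=2S-k-k'.$$

The perturbative energy $E$ of the left level is a series in $1/J$ whose coefficients are polynomials in $\nu$. Let $\Omega=\partial E/\partial\nu$ at fixed $\ell$, and let $\Omega(q)$ be this series with $(\lambda,\xi,\eta)$ replaced by $(q\lambda,\sqrt q\,\xi,\sqrt q\,\eta)$. Our result is

$$\boxed{\ \Delta_{kk'}=\Delta^{\rm pert}\,\frac{\Omega(1)}{p}\,\exp\left\{\frac12\int_0^1\left[\frac{\Omega(q)}{1+q\lambda}-p\right]\frac{dq}{q}\right\}\left[1+O(J^{-M})\right],\ } \tag{1.3}$$

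where

$$\Delta^{\rm pert}=\frac{2}{[(p-1)!]^2}\left[\frac{(2S-k)!\,(2S-k')!}{k!\,k'!}\right]^{1/2}\prod_{j=-(p-1)/2}^{(p-1)/2}\left|\sqrt\lambda\,j+J\xi+iJ\eta\right| \tag{1.4}$$

is the splitting in lowest-order perturbation theory [9]. Here $k$, $k'$ and $M$ are any fixed integers, and terms of order $J^{-M}$ and smaller are dropped from $\Omega$. *The error is uniform on compact subsets of the region $\lambda\ge0$, $c^2>0$.* It therefore stays relative at the zeros of the splitting, at the field where the oscillations stop, and as the transverse terms vanish.

The idea that a perturbative series can determine a tunneling series is due to earlier work on particles in special potentials, notably that of Álvarez and of Dunne and Ünsal [11]. It also underlies the conformal-block connection formulas for Heun's equation [12]. What is new here is the explicit relation (1.3) for a spin in a general field, together with its proof at finite coupling.

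The paper is arranged as follows. In Sec. II we construct the discrete WKB solutions to all orders. In Sec. III we express the splitting through their norms, and in Sec. IV we evaluate these norms and obtain Eq. (1.3). Section V gives a quick way of generating $\Omega$. In Sec. VI we work out the new terms and compare them with known results.

## II. THE DISCRETE WKB METHOD TO ALL ORDERS

With $X=\sqrt\mu S_x-J\xi$ and $Y=S_y-J\eta$ we have, up to a constant,

$$\mathcal H=X^2+Y^2-\ell\sqrt\mu\,S_z. \tag{2.1}$$

Following Keçecioğlu and Garg [6], we rotate the axes so that $\sqrt\mu S_x=S_1-\sqrt\lambda S_3$ and $\sqrt\mu S_z=S_3+\sqrt\lambda S_1$. In the eigenbasis of $S_3$ the Hamiltonian is tridiagonal, with diagonal elements $-m^2+(\sqrt\lambda m+J\xi)^2-\ell m$ plus a constant. Define

$$P(m)=J^2-m^2,\qquad Q(m)=\left[\sqrt\lambda\,(m+\tfrac12\ell)+J\xi\right]^2+J^2\eta^2,$$

and put $D=P-Q$, $\gamma=(\ell+1)/2$, $P_\pm=P(m\pm\frac12)$, $Q_\pm=Q(m\pm\frac12)$. After a choice of phases and an $O(1)$ shift of the energy, Schrödinger's equation reads

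$$w_mC_m-t_mC_{m+1}-t_{m-1}C_{m-1}=EC_m,\qquad t_m^2=P_+Q_+,\quad w_m=P_-+Q_++\gamma D'(m). \tag{2.2}$$

We may assume that no $t_m$ vanishes, since the splitting and the explicit factors in Eq. (1.3) are continuous in the parameters and our estimates will be uniform.

Let $\pi_{-S}=1$ and $\pi_{m+1}/\pi_m=Q_+/P_+$. The substitutions $C_m=\pi_m^{1/2}a_m$ and $C_m=\pi_m^{-1/2}\tilde a_m$ turn Eq. (2.2) into $\mathcal La=Ea$ and $\tilde{\mathcal L}\tilde a=E\tilde a$, where

$$\begin{aligned}\mathcal La&=-Q_+(a_{m+1}-a_m)+P_-(a_m-a_{m-1})+\gamma D'a_m,\\ \tilde{\mathcal L}\tilde a&=-P_+(\tilde a_{m+1}-\tilde a_m)+Q_-(\tilde a_m-\tilde a_{m-1})+(\gamma-1)D'\tilde a_m.\end{aligned} \tag{2.3}$$

For any two functions,

$$\tilde a\mathcal La-a\tilde{\mathcal L}\tilde a=W_{m+1/2}-W_{m-1/2},\qquad W_{m+1/2}=P_+a_m\tilde a_{m+1}-Q_+a_{m+1}\tilde a_m. \tag{2.4}$$

Now put $x=m/J$ and expand the shifts in powers of $1/J$. This gives $\mathcal L=\sum_iJ^{1-i}\mathcal L_i$, with $\mathcal L_0=d\,\partial_x+\gamma d'$ and

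$$d(x)=1-x^2-(\sqrt\lambda x+\xi)^2-\eta^2=\mu(x-x_1)(x_2-x),\qquad x_{1,2}=-\frac{\sqrt\lambda\,\xi}{\mu}\mp\frac c{\sqrt\mu}.$$

The roots obey $-1\le x_1<x_2\le1$, and are the values of $S_3/J$ at the two classical minima. The $\mathcal L_i$ with $i\ge1$ are differential operators with polynomial coefficients that do not raise the degree of growth at $x=\infty$.

For the moment let $k$ and $\ell$ be arbitrary numbers, with $k'=k+\ell$. We seek formal solutions $a=a_0(1+b_1/J+\cdots)$ and $E=\sum_jJ^{1-j}E_j$, and likewise for $\tilde a$. At leading order $JE_0=\omega\nu$, and

$$a_0=\frac{(x-x_1)^k}{(x_2-x)^{k'+1}},\qquad \tilde a_0=\frac{(x_2-x)^{k'}}{(x-x_1)^{k+1}}. \tag{2.5}$$

At order $j$ we must solve $d\,b_j'=E_j+R_j$. By induction $R_j$ is rational, is bounded at infinity, and has poles only at $x_1$ and $x_2$. The two residues of $(E_j+R_j)/d$ thus add up to zero, and one value of $E_j$ removes both. Then $b_j$ is rational, and we fix it by $b_j(\infty)=0$. Each $E_j$ is a polynomial in $k$ and $\ell$.

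We need four properties of these series.

First, $a$ has no pole at $x_1$ if $k$ is a nonnegative integer. Indeed, suppose the earlier coefficients are analytic there. Then $\mathcal L_0-E_0$ maps the next one to an analytic function. But it multiplies the leading coefficient of a pole of order $i$ by $-(i+k)\omega/J\neq0$. In the same way, $\tilde a$ has no pole at $x_2$ if $k'$ is a nonnegative integer.

Second, the two equations have the same energy series. The right side of Eq. (2.4) is a series of derivatives of rational functions, and so has no residue. The difference of the energies therefore vanishes when multiplied by

$$\rho\equiv\operatorname{Res}_{x_1}a\tilde a=-\operatorname{Res}_{x_2}a\tilde a=(x_2-x_1)^{-1}+O(1/J). \tag{2.6}$$

Third, $W$ is consequently constant. Since $a\tilde a=-x^{-2}+O(x^{-3})$ at infinity, its value is $W=\mu J^2$ to all orders.

Fourth, differentiation in $k$ gives $(\mathcal L-E)\partial_ka=\Omega a$. Apply Eq. (2.4) to $\partial_ka$ and $\tilde a$. Their Wronskian is $W\ln[(x-x_1)/(x_2-x)]$ plus rational terms, so its difference has residue $W/J$ at $x_1$. Hence

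$$\Omega\rho=\mu J. \tag{2.7}$$

## III. GENERAL FORMULA FOR THE TUNNEL SPLITTING

We now take $k$ and $k'$ to be nonnegative integers and truncate all series at a large order $M$. The symbol $\epsilon$ will denote any quantity that is $O(J^{C-M})$. Here and below the exponent $C$ is independent of $M$, and all bounds are uniform in the parameters. Since $M$ is arbitrary, it suffices to prove Eq. (1.3) with error $\epsilon$.

### A. The harmonic approximation

Let $\mathcal N_\pm$ count the Holstein-Primakoff quanta about the minima $(\xi/\sqrt\mu,\eta,\pm c)$. We use two standard facts [13].

1. The eigenvalues of order $J$ are, up to $o(J)$, those of the two oscillators, $\omega[j+(1\pm\ell)/2]$. Our doublet therefore spans a two-dimensional space $\mathcal V$, separated from the rest of the spectrum by a gap of order $J$.
2. There are unit vectors $v_\pm$, each built from boundedly many eigenstates of $\mathcal N_\pm$, that lie within $\epsilon$ of $\mathcal V$.

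We recall the argument, which shows the uniformity. In the Holstein-Primakoff bases $\mathcal H/J$ is banded, and its elements have expansions in $J^{-1/2}$ that begin with the oscillator. Perturbation theory thus gives approximate eigenvectors to any order.

Conversely, the upper symbol [14] of $\mathcal H$ differs from the classical energy by $O(J)$. The Husimi distribution of a state of energy $O(J)$ therefore has weight $O(R^{-2})$ at angles more than $RJ^{-1/2}$ from the minima. Along any convergent sequence of parameters, eigenvectors then have subsequences that converge to oscillator eigenvectors with no loss of norm. This excludes additional eigenvalues.

### B. The localized states

Choose sites $m_a<m_b$ one third and two thirds of the way from $Jx_1$ to $Jx_2$. We use $a$ for $m\le m_b$ and $\tilde a$ for $m\ge m_a$. Only the left state will be discussed, the right one being its mirror image. It is convenient to number the sites by $n=m+S$ and to set $n_1=Jx_1+S$.

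Let $\varpi$ be the maximum of $\pi_m$ over $n\ge k$, $m\le m_b$. It is attained at a site $n_*=n_1+O(1)$. Since $Q<P$ under the barrier, $\pi_m/\varpi$ is exponentially small for $m_a\le m\le m_b$, and so is $\pi_{m_b}/\pi_{m_a}$.

We define an amplitude $A_m$ to be the truncated series $a$, with one exception. Suppose that $Q_+<1$ on one of the first $k$ bonds. Then $Q_+=O(1)$ on all of them, $x_1=-1+O(J^{-2})$, and $w_m-E=2J(n-k)+O(1)$ for $n\le k$. The first $k$ rows of $(\mathcal L-E)A=0$ form a nearly triangular system whose inverse is $O(1/J)$. We solve it exactly for the first $k$ values of $A$, given the value at $n=k$. This changes $A$ and $q\,\partial_qA$ only by $\epsilon$, and Cramer's rule gives $\pi_m|A_m|=O(\varpi)$ for $n<k$.

If there is no such bond, then $\pi_m\le J^C\varpi$ for $n<k$ in any case. In both cases the residual $r=(\mathcal L-E)A$ obeys

$$\sum\pi|r|=\epsilon\varpi,\qquad \sum\pi r^2=\epsilon^2\varpi,\qquad\text{while}\quad \sum\pi|A|\le J^C\varpi. \tag{3.1}$$

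All these sums run over $m\le m_b$.

Since $a_0$ has a zero of order exactly $k$ at $x_1$, the $k$th difference of $A$ near $n_*$ is of order $J^{-k}$. Thus $|A|\ge J^{-C}$ at some site $n_0$ between $n_*-k$ and $n_*$. At this site $\pi\ge J^{-C}\varpi$, because $P_+\ge1$ and $Q_+=O(J^2)$. Therefore

$$N\equiv\sum\pi A^2\ge J^{-C}\varpi. \tag{3.2}$$

The unit vector $v=(\pi/N)^{1/2}A$, extended by zero, now satisfies $\|(\mathcal H-E)v\|=\epsilon$. The same holds for its counterpart $\tilde v$, whose norm factor is $\tilde N=\sum_{m\ge m_a}\pi^{-1}\tilde A^2$. Their overlap is exponentially small, so they span $\mathcal V$ up to $\epsilon$.

An error $\epsilon$ in norm says nothing about exponentially small tails, so we pass to an exact solution. Restrict $\mathcal H$ to $m\le m_b$, and lower its last diagonal element by $Q_+a_{m_b+1}/a_{m_b}$. The vector $v$ is an approximate eigenvector of this matrix too, so the matrix has an eigenvalue $E'=E+\epsilon$. Let $\phi$ be a corresponding unit eigenvector. It is a multiple of $\pi^{1/2}(a+\zeta)$, where $a+\zeta$ solves the recursion at energy $E'$ and $\zeta$ vanishes at $m_b$ and $m_b+1$.

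To bound $\zeta$, put $\delta_n=\zeta_n-\zeta_{n-1}$ and $y=n-n_1$. Equation (2.3) gives

$$\delta_n=(Q_+/P_-)\,\delta_{n+1}+O(1/n)\,\zeta_n+\epsilon.$$

Here $P_-=n(2J-n)$ and $P_--Q_+=J^2d+O(J)$. So there is a $\beta>0$ such that $0\le Q_+/P_-\le1-\beta y/n$ once $y$ exceeds a constant. The quantity

$$z_n=|\zeta_n|+\frac{n+1}{\beta(y+1)}|\delta_{n+1}|$$

then satisfies $z_{n-1}\le(1+C/y)z_n+\epsilon$. The product of these factors is at most a power of $J$. The remaining $O(1)$ steps to $n_0$ cost another power of $J$. Hence $\zeta=\epsilon$ for all $n\ge n_0$.

Since $\phi$ has unit norm, its value at $n_0$ shows that it is exponentially small for $m\ge m_a$. It is thus an approximate eigenvector of $\mathcal H$, nearly orthogonal to $\tilde v$, and so $\phi=\pm v+\epsilon$. Comparing the two at $n_0$ and fixing the sign, we obtain

$$\phi_m=(\pi_m/N)^{1/2}(a_m+\epsilon),\qquad \tilde\phi_m=(\pi_m\tilde N)^{-1/2}(\tilde a_m+\epsilon) \tag{3.3}$$

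throughout the overlap region $m_a\le m\le m_b$.

### C. The tunneling amplitude

We now follow the interaction-matrix method of Helffer and Sjöstrand [15], keeping every error proportional to

$$T=\mu J^2/(N\tilde N)^{1/2}. \tag{3.4}$$

The vector $\chi=(\mathcal H-E')\phi$ is supported on the sites $m_b$ and $m_b+1$. Its counterpart $\tilde\chi$ is supported on $m_a-1$ and $m_a$. By Eqs. (2.4) and (3.3), and $W=\mu J^2$,

$$\langle\tilde\phi,\chi\rangle=-T(1+\epsilon),\qquad \langle\tilde\phi,\phi\rangle=O(T),\qquad \|\chi\|\,\|\tilde\chi\|\le J^C\,T\,(\pi_{m_b}/\pi_{m_a})^{1/2}=\epsilon T.$$

Project $\phi$ and $\tilde\phi$ onto $\mathcal V$. Because of the gap, this changes them by $O(\|\chi\|)$ and $O(\|\tilde\chi\|)$. The two scalar products therefore change only by $\epsilon T$. Orthonormalizing the projections changes the off-diagonal element by $O(T)$ times a diagonal element of $\mathcal H-E'$, which is again $\epsilon T$. In the resulting basis $u,\tilde u$ of $\mathcal V$,

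$$\mathcal H={\rm const}+\begin{pmatrix}\delta&-T'\\-T'&-\delta\end{pmatrix},\qquad T'=T(1+\epsilon). \tag{3.5}$$

### D. The detuning

So far we know only that $\delta=\epsilon$, which could be far larger than $T$. A hidden symmetry shows that it is not. Such symmetries are known at the diabolical points of this model, and at integer bias in the asymmetric Rabi model [16]. The one below holds for any transverse field.

Let $L=X+iY$. Then $[L^\dagger,L]=-2\sqrt\mu S_z$, and Eq. (2.1) becomes

$$\mathcal H_\ell=\tfrac12(1+\ell)L^\dagger L+\tfrac12(1-\ell)LL^\dagger.$$

For $\lambda>0$, $L$ is a constant plus a complex rotation of $\sqrt\lambda S_3$. Its eigenvalues $l_i$ are spaced by $\sqrt\lambda$, and $L^\dagger$ is tridiagonal in its eigenbasis. In that basis

$$(\mathcal H_\ell)_{ij}=\tfrac12(L^\dagger)_{ij}\left[(1+\ell)l_j+(1-\ell)l_i\right].$$

The polynomial $G(l)=\prod_{j=-(\ell-1)/2}^{(\ell-1)/2}(l+j\sqrt\lambda)$, with $G=1$ for $\ell=0$, satisfies

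$$[2l+(1+\ell)\sqrt\lambda]\,G(l)=[2l+(1-\ell)\sqrt\lambda]\,G(l+\sqrt\lambda).$$

It follows that $G(L)\mathcal H_\ell=\mathcal H_{-\ell}G(L)$. By continuity this also holds for $\lambda=0$. Let $\Theta$ be the antiunitary map that reverses $S_z$ and fixes $S_x$ and $S_y$. Then $\mathcal C=\Theta G(L)$ commutes with $\mathcal H_\ell$.

The bilinear form $\Gamma(\psi,\psi')=\langle\mathcal C\psi,\psi'\rangle$ therefore obeys $\Gamma(\mathcal Hu,\tilde u)=\Gamma(u,\mathcal H\tilde u)$. With Eq. (3.5), this is

$$2\delta\,\Gamma(u,\tilde u)=T'\left[\Gamma(\tilde u,\tilde u)-\Gamma(u,u)\right]. \tag{3.6}$$

Up to phases and errors $\epsilon$, the vectors $u$ and $\tilde u$ are $v_-$ and $v_+$. The operator $G(L)$ adds at most $\ell$ quanta, and $\Theta$ exchanges the wells. Hence $\Gamma(u,u)$ and $\Gamma(\tilde u,\tilde u)$ are $\epsilon$.

On the other hand, any state $\psi$ with bounded $\mathcal N_-$ satisfies

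$$\|(L+j\sqrt\lambda)\psi\|^2\ge-2\sqrt\mu\,\langle\psi,S_z\psi\rangle\ge\|\psi\|^2$$

for large $J$. Thus $\|\mathcal Cu\|\ge1+\epsilon$. As $\mathcal Cu$ lies in $\mathcal V$, we get $|\Gamma(u,\tilde u)|\ge\frac12$. Equation (3.6) now gives $\delta=\epsilon T$, and so

$$\Delta_{kk'}=2T(1+\epsilon). \tag{3.7}$$

## IV. EVALUATION OF THE NORMS

We find $N\tilde N$ by differentiating it with respect to $q$. The scaling in Sec. I simply replaces $Q$ by $qQ$, so that $\pi_m\propto q^n$. The barrier widens as $q$ decreases, so we may keep $m_a$ and $m_b$ fixed. The bounds (3.1) and (3.2) hold uniformly for $0<q\le1$. A dot will denote $q\,\partial_q$ at fixed $x$.

The first step is to turn sums into residues. Let $F$ be a series in $1/J$ whose coefficients are analytic near the interval $-1\le x\le m_b/J$. We can write

$$F=\bar Fa+J^{-1}(\mathcal L-E)g, \tag{4.1}$$

where $\bar F$ is a series of constants and $g$ has analytic coefficients. Indeed, at each order we must solve $(\mathcal L_0-E_0)g_j=F_j^*-\bar F_ja_0$ with $F_j^*$ known and analytic. The solution is

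$$g_j=a_0\int\frac{F_j^*-\bar F_ja_0}{a_0\,d}\,dx.$$

One value of $\bar F_j$ removes the residue at $x_1$. The integral then has a pole of order at most $k$, so $g_j$ is analytic.

Multiply Eq. (4.1) by $\tilde a$ and take the residue at $x_1$. By Eq. (2.4) the last term drops out, leaving $\bar F=\rho^{-1}\operatorname{Res}_{x_1}\tilde aF$.

Alternatively, multiply Eq. (4.1) by $\pi A$ and sum over sites. The operator $\mathcal L$ is symmetric with weight $\pi$. There is no boundary term at $n=0$, where $P_-=0$, and the one at $m_b$ is exponentially small. By Eqs. (3.1) and (3.2), the last term therefore contributes $\epsilon N$. Thus

$$\frac1N\sum\pi AF=\frac1\rho\operatorname{Res}_{x_1}\tilde aF+\epsilon. \tag{4.2}$$

Now $\dot N=\sum\pi A(nA+2\dot A)$, so we take $F=na+2\dot a$, with $n=Jx+S$. The right well is treated in the same way, with weight $1/\pi$ and with $-\rho$ in place of $\rho$. This gives

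$$\frac{\dot N}N=\frac1\rho\operatorname{Res}_{x_1}(na\tilde a+2\dot a\tilde a)+\epsilon,\qquad \frac{\dot{\tilde N}}{\tilde N}=\frac1\rho\operatorname{Res}_{x_2}(na\tilde a-2a\dot{\tilde a})+\epsilon.$$

Adding these and using Eq. (2.6), we find

$$q\,\partial_q\ln(N\tilde N)=\frac1\rho\left[2\dot\rho+(\operatorname{Res}_{x_1}+\operatorname{Res}_{x_2})\left(na\tilde a+\dot a\tilde a-a\dot{\tilde a}\right)\right]+\epsilon. \tag{4.3}$$

This is the point at which all orders can be treated at once. The function in parentheses is rational, with no finite poles other than $x_1$ and $x_2$. At infinity $\dot a/a$ and $\dot{\tilde a}/\tilde a$ are $O(1/x)$, so the function is $-J/x+O(x^{-2})$. The two residues therefore sum to exactly $-J$.

By Eq. (2.7), $T=J\Omega\rho/(N\tilde N)^{1/2}$. Equation (4.3) then becomes

$$q\,\partial_q\ln\frac T\Omega=\frac J{2\rho}+\epsilon=\frac{\Omega}{2(1+q\lambda)}+\epsilon. \tag{4.4}$$

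The rule defining $A$ switches at most once in each well as $q$ decreases. At such a point the norm changes only by a factor $1+\epsilon$.

It remains to find an initial value. At $q=0$ the recursion is of first order. The energy is $w_m$ at $n=k$, so that $\Omega(0)=p$, and the normalized solution is

$$a=J^{k'+1-k}\,\frac{n(n-1)\cdots(n-k+1)}{(2S-n)(2S-n-1)\cdots(2S-n-k')}.$$

At $q_0=J^{-M}$ we have $Q=\epsilon$ on every bond. The sum $N$ then reduces, up to a factor $1+\epsilon$, to its term at $n=k$. Similarly $\tilde N$ reduces to its term at $n=2S-k'$.

The product of the two amplitudes at these sites is $J^2[(p-1)!]^2/\prod P_+$. The product runs over the $p$ bonds between the sites, and equals $(2S-k)!(2S-k')!/(k!\,k'!)$. The ratio of the two weights is $\prod(P_+/Q_+)$. Hence

$$T(q_0)=\frac{\prod t_m}{[(p-1)!]^2}(1+\epsilon)=\tfrac12\,q_0^{p/2}\Delta^{\rm pert}(1+\epsilon). \tag{4.5}$$

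We integrate Eq. (4.4) from $q_0$ to 1, which multiplies the error only by $M\ln J$. The factor $q_0^{p/2}$ supplies the subtraction of $p$ in Eq. (1.3). The coefficients of $\Omega(q)$ are smooth in $q$, so the range $0<q<q_0$ contributes $\epsilon$. Together with Eq. (3.7), this proves Eq. (1.3).

## V. THE PERTURBATIVE SERIES

The recursion of Sec. II gives each coefficient of $\Omega(q)$ as a rational function of $q$ and of the square root of the quadratic $(1+q\lambda)(1-q\eta^2)-q\xi^2$. Every integral in Eq. (1.3) is therefore elementary.

There is also a quicker way to obtain $\Omega$. On the polynomials $n^{(j)}=n(n-1)\cdots(n-j+1)$,

$$\begin{aligned}\mathcal Ln^{(j)}={}&-jQ(j-J)\,n^{(j-1)}-\mu(j+\ell+1)\,n^{(j+1)}\\&+\left[j(2J-j)-jQ'(j-S)+\gamma D'(j-S)\right]n^{(j)}.\end{aligned} \tag{5.1}$$

Take $\ell=-2s-1$, with $2s$ a nonnegative integer. Then $\mathcal L$ preserves the polynomials of degree at most $2s$. For $k=0,\dots,2s$ the series $a$ lies in this space, since the argument of Sec. II excludes poles at both roots.

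With $\sigma=j-s$, the diagonal elements of Eq. (5.1) are $-(1+2\lambda)\sigma^2+2J(\mu-\sqrt\lambda\xi)\sigma$ plus a constant. The product of the two elements linking $\sigma$ and $\sigma+1$ is

$$\mu(\sigma-s)(\sigma+s+1)\left\{\left[\sqrt\lambda(\sigma+\tfrac12-J)+J\xi\right]^2+J^2\eta^2\right\}.$$

The same expressions arise from Eq. (2.2) if we replace $(J,\lambda,\ell,J\xi,J\eta)$ by $(s+\frac12,-\lambda/\mu,-2J,iJ\xi/\sqrt\mu,iJ\eta/\sqrt\mu)$ and multiply the Hamiltonian by $\mu$. Up to a constant, the matrix therefore has the spectrum of an auxiliary spin $s$ with Hamiltonian

$$\mathfrak h=\omega\,\mathbf e\cdot\mathbf s+s_x^2+\mu s_y^2,\qquad \mathbf e=\frac{(-i\xi,\,-i\sqrt\mu\,\eta,\,\sqrt\mu)}{\sqrt\mu\,c},\qquad \mathbf e\cdot\mathbf e=1. \tag{5.2}$$

Thus, apart from a constant, $E$ is the strong-field perturbation series for the level $\mathbf e\cdot\mathbf s=\nu$ of $\mathfrak h$, with $s(s+1)=(\ell^2-1)/4$. The coefficients of both series are polynomials in $\nu$ and $\ell$. They agree for all $s$ and all $\nu=-s,\dots,s$, and hence identically.

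Let $K={\rm diag}(1,\mu,0)$, and define

$$\kappa=-\mathbf e\cdot K\mathbf e=\frac{\xi^2+\mu^2\eta^2}{\mu c^2},\qquad V_1=\mathbf e\cdot K^2\mathbf e-\kappa^2,\qquad V_2=(1+\mu+\kappa)^2-\frac{4\mu}{c^2}.$$

The first-order shift is $-\frac12(1+\mu+3\kappa)\nu^2$ plus a constant. The products of the matrix elements linking $\nu$ to $\nu+1$ and to $\nu+2$ are $\frac14V_1(2\nu+1)^2\Lambda_\nu$ and $\frac1{16}V_2\Lambda_\nu\Lambda_{\nu+1}$, where $\Lambda_\nu=s(s+1)-\nu(\nu+1)$. Second-order perturbation theory then gives

$$\Omega=\omega-(1+\mu+3\kappa)\nu+\frac{8V_1(24\nu^2+2-\ell^2)-V_2(12\nu^2+3-\ell^2)}{16\,\omega}+O(J^{-2}). \tag{5.3}$$

## VI. TUNNEL SPLITTINGS FOR MODEL HAMILTONIANS

Put $f=\sqrt\mu\,c$, so that $\omega=2Jf$. We insert Eq. (5.3) in Eq. (1.3) and use $q\,\partial_q\ln c^2=-\kappa/\mu$. For any transverse field, the result is

$$\Delta_{kk'}=\Delta^{\rm pert}\frac\Omega p\left(\sqrt\mu\,c^3\right)^\nu\exp\left[J\Phi+\frac{8U_1(24\nu^2+2-\ell^2)-U_2(12\nu^2+3-\ell^2)}{64J}+O(J^{-2})\right], \tag{6.1}$$

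where

$$\Phi=\int_0^1\left(\frac f\mu-1\right)\frac{dq}q,\qquad U_i=\int_0^1\frac{V_i}{\mu f}\,\frac{dq}q,$$

the integrands being evaluated at the scaled parameters.

When the transverse field lies along the hard axis ($\eta=0$, $\xi\ge0$), we have $f^2=1+\lambda-\xi^2$, $V_1=-\mu\xi^2/f^4$ and $V_2=\mu^2(f^2-1)^2/f^4$. The integrals are

$$\Phi=2\ln\frac2{1+f}+\frac{2\xi}{\sqrt\lambda}\ln\frac{\sqrt\lambda f+\xi}{\sqrt\mu\,(\sqrt\lambda+\xi)},$$

$$U_1=-\frac{2\xi^2(f^2+f+1)}{3f^3(f+1)},\qquad U_2=\frac{2(f-1)^2}{3f^3}\left[2f+1+\lambda\,\frac{3f+1}{f+1}\right]. \tag{6.2}$$

These formulas contain both models of Ref. [3].

### A. Zero field

Here $f=\sqrt\mu$, and the only off-diagonal part of $\mathfrak h$ is $-\frac14\lambda(s_+^2+s_-^2)$. Keeping the first-order shifts in the energy denominators gives the next term of $\Omega$, which is $-(1+\mu)\lambda^2(20\nu^3+17\nu)/64\mu J^2$. This agrees with the known expansion of the Lamé eigenvalues [7]. For the ground doublet and integer $S$,

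$$\Delta_{00}=4S\,\Omega\binom{2S}{S}\left(\frac\lambda{16}\right)^S\sqrt f\left(\frac2{1+f}\right)^{2J}\exp\left[-\frac{3(f-1)^2}{16fJ}-\frac{11\lambda^2}{128\mu J^2}+O(J^{-3})\right], \tag{6.3}$$

with

$$\Omega=2Jf-\frac{1+\mu}2-\frac{3\lambda^2}{16fJ}-\frac{11(1+\mu)\lambda^2}{64\mu J^2}+O(J^{-3}).$$

The leading term is Garg's formula, and the first correction to it is

$$B_2=\frac{2+7(f-1)^2/f}{16S}.$$

Table I compares Eq. (6.3) with the published numerical splittings.

**Table I.** Ground-state splitting for $k_1=5/S$ and $k_2=20/S$. The second and third columns are quoted from Table I of Ref. [3]. The last is Eq. (6.3), evaluated by hand and multiplied by $k_1$. Errors are in parentheses.

| $S$ | Numerical [3] | Formula of Ref. [3] | Eq. (6.3) |
|---|---|---|---|
| 10 | $9.282\times10^{-3}$ | $9.749\times10^{-3}$ (5.0%) | $9.292\times10^{-3}$ (0.1%) |
| 15 | $9.412\times10^{-5}$ | $9.708\times10^{-5}$ (3.1%) | $9.415\times10^{-5}$ (0.03%) |
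| 20 | $8.910\times10^{-7}$ | $9.115\times10^{-7}$ (2.3%) | $8.911\times10^{-7}$ (0.01%) |

### B. Uniaxial spin in a transverse field

For $\mathcal H=-S_z^2-\alpha S_x$ we have $\lambda=0$, $\xi=\alpha/2J$ and $f=c$. The limit of Eq. (6.2) is

$$\Phi=2(c-1)+2\ln\frac2{1+c},\qquad U_1=\tfrac23(1-c^{-3}),\qquad U_2=\tfrac23(2-3c^{-1}+c^{-3}).$$

With Stirling's formula, Eq. (6.1) reproduces the ground-state splitting of Ref. [3], with relative error $O(1/S)$. This error is uniform down to $\alpha=0$, as Garg suggested but did not prove.

Two limits test the new terms. For small $c$ the problem becomes a quartic double well with $B_0=\frac23Jc^3$. The most singular part of the relative correction for the ground doublet is

$$-\left(\frac{35}{48}+\frac34\right)\frac1{Jc^3}=-\frac{71}{72B_0},$$

where the two terms come from the exponent and from $\Omega$. This is the known two-loop coefficient [17].

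For small $\alpha$, the second-order energy shift is $-J^2\alpha^2/[2(p^2-1)]$. Inserted in Eq. (1.3), it gives the factor $1-J^2\alpha^2(p+2)/(p^2-1)^2$. This agrees with Eq. (1.5) of Ref. [10].

Finally, we note the limits of the result. Equation (1.3) is an asymptotic statement for fixed $k$ and $k'$, and we make no claim about convergence. It does not cover levels near the top of the barrier, or the boundary $c=0$ where the wells merge. The residue argument also relies on the anisotropy being quadratic.
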